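\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm,mathrsfs,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\F}{\mathcal F^{e}}
\newcommand{\sS}{\mathscr S}
\newcommand{\sM}{\mathscr M}
\newcommand{\NN}{\mathbf N_*}
\newcommand{\D}{\mathbf D}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The full WS orbit of the log-Bessel semigroup]{The full weak similarity orbit of the log-Bessel semigroup and the spectrum of self-similar Markov semigroups}
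\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a self-similar $\mathcal C_0$-contraction semigroup on the Euclidean space is weakly similar to the log-Bessel semigroup, through an operator-valued Fourier multiplier, if and only if it has no non-zero invariant vector. No product structure, symbol or positivity is assumed, and the multiplier obeys a sharp universal bound. For log-Lamperti semigroups, we establish the explicit relations of Patie and Sarkar for all non-zero continuous negative definite functions, and we exhibit a core of smooth functions without any further condition. We then compute the whole spectrum. For a log-Lamperti generator it is a closed sector, whose angle is an explicit mean of the argument of the L\'evy--Khintchine exponent, and in dimension one we identify its point, residual and continuous parts. Finally, we characterize the existence of bounded intertwinings and disprove a conjectured dichotomy for ratios of Bernstein-gamma functions.
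\end{abstract}

\maketitle

\section{Introduction}

An intertwining relation with a self-adjoint operator is one of the few tools that give access to the spectral theory of a non-local, non-self-adjoint generator. For self-similar Markov semigroups, such relations were found by Carmona, Petit and Yor \cite{CPY} and developed systematically by Patie and Savov \cite{PSav,PSav2}. The most general result that we know of is due to Patie and Sarkar \cite{PS}, who allow the intertwining operator to be unbounded and call the resulting relation \emph{weak similarity} (WS). On $L^2(\R^d,\mathbf e)$, where $\mathbf e(\bm x)=e^{x_1+\dots+x_d}$, they study the pseudo-differential operators (PDO) with symbols
\begin{equation}\label{eq:symbol}
-\sum_{k=1}^d e^{-x_k}\psi_k(\xi_k),
\end{equation}
the $\psi_k$ being continuous negative definite functions. By Lamperti's theorem \cite{Lam}, these operators describe the logarithms of $d$ independent positive self-similar Markov processes.

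The main theorem of \cite{PS} places \eqref{eq:symbol} in the WS orbit of the log-Bessel operator, provided that for each $k$ one of the functions $\psi=\psi_k$, $\psi=\overline{\psi}_k$ satisfies
\begin{equation}\label{eq:old}
\liminf_{|\xi|\to\infty}|\xi|^{p}|\phi_+(\ii\xi)|>0\ \text{ for some }p>0,\qquad\text{and}\qquad m_\psi\text{ is bounded}.
\end{equation}
Here $\phi_+$ is a Wiener--Hopf factor of $\psi$, and $m_\psi$ is the ratio of Bernstein-gamma functions in \eqref{eq:m}. That work leaves three questions open. Which self-similar semigroups lie in the orbit? Is $|m_\psi|$ always bounded from above or from below, as conjectured in \cite[Remark 1.5]{PS}? Is the spectrum of the semigroup, which is shown there to contain $[0,1]$, equal to this interval, see \cite[Remark 2.7]{PS}?

We answer all three. Theorem~\ref{thm:main} shows that the orbit contains \emph{every} self-similar contraction semigroup without non-zero invariant vectors. This covers processes with interacting coordinates, such as stable processes killed on leaving a cone. For the class \eqref{eq:symbol}, Theorem~\ref{thm:explicit} removes both conditions in \eqref{eq:old} and keeps the explicit multiplier. Theorems~\ref{thm:spec} and~\ref{thm:sector} give the whole spectrum, which need not be real. Theorem~\ref{thm:bounded} determines when a bounded intertwining exists and refutes the conjecture.

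Our strategy is to work with the imaginary powers of the generator $-B$. Contractivity makes $(B^{\ii s})_{s\in\R}$ a group of bounded operators, and self-similarity says that this group and the dilations satisfy the Weyl commutation relations. On the Fourier side, $B^{\ii s}$ is therefore a weighted translation. The weight is the WS multiplier, and its growth determines the spectrum.

Several ingredients are classical. The bound on imaginary powers goes back to Kato \cite{Kato}, and we obtain it from the calculus of Sz.-Nagy and Foias \cite{NF}. The passage from the Weyl relations to a weighted translation follows the ideas of Mackey \cite{Mac} and of Howland's characterization of evolution groups \cite{How}. Our spectral arguments are modelled on those for weighted shifts and evolution semigroups, see \cite{Shi,SS,CL,Pet}. Among earlier studies of non-self-adjoint scale-covariant operators, we mention \cite{BDG} on Bessel operators and \cite{MT} on dissipative extensions of symmetric operators.

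After fixing notation, we state the results in Section~\ref{sec:main} and prepare the tools in Section~\ref{sec:prelim}. Section~\ref{sec:one} treats the one-dimensional log-Lamperti semigroups, Section~\ref{sec:multi} contains the remaining proofs, and Section~\ref{sec:ex} gives examples.

\subsection{Notations and preliminaries}
\subsubsection{Spaces and multipliers}
Let $K\ne\{0\}$ be a separable complex Hilbert space and $\cH=L^2(\R,e^xdx;K)$. We use the unitary group $U_af=e^{a/2}f(\cdot+a)$, $a\in\R$, and the transforms
\[
\widehat f(z)=\frac1{\sqrt{2\pi}}\int_\R e^{-\ii zx}f(x)\,dx,\qquad \F f(\xi)=\widehat f(\xi+\ii/2).
\]
The map $\F:\cH\to L^2(\R;K)$ is unitary and turns $U_a$ into multiplication by $e^{\ii a\xi}$. Let $\cH_c$ be the set of $f$ such that $\F f$ has compact support. We write $E$ for multiplication by $e^{-x}$ and $e_t=e^{-tE}$. Domains are denoted by $\D(\cdot)$.

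Consider a function $m$ on $\R$, with values in the invertible bounded operators on $K$, such that $m$ and $m^{-1}$ are strongly measurable and locally essentially bounded. The operator with \emph{multiplier} $m$ is given by $\F\Lambda f=m\,\F f$ on its maximal domain, and $\sM$ is the set of all such operators. Each $\Lambda\in\sM$ is closed and injective, has $\cH_c$ as a core, and maps $\cH_c$ onto itself. Moreover $\cH_c\subset\D(\Lambda^*)$.

\subsubsection{Negative definite functions and Bernstein-gamma functions}
Let $\NN$ be the set of continuous negative definite functions $\psi\not\equiv0$ on $\R$, so that
\[
\psi(\xi)=\psi(0)-\ii\mathtt b\xi+\sigma^2\xi^2+\int_\R\big(1-e^{\ii\xi y}+\ii\xi y\mathbf 1_{\{|y|\le1\}}\big)\mu(dy).
\]
Such a $\psi$ is the exponent of a L\'evy process $Z$, started at $0$, with lifetime $\zeta\le\infty$. Its generator acts on $C_b^2(\R)$ by
\[
L[\psi]f=\sigma^2f''+\mathtt bf'-\psi(0)f+\int_\R\big(f(\cdot+y)-f-yf'\mathbf 1_{\{|y|\le1\}}\big)\mu(dy).
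\]
We put $A[\psi]=e^{-x}L[\psi]$. This is the PDO with symbol $-e^{-x}\psi(\xi)$, extended from the Schwartz space to $C^2_b(\R)$.

The Wiener--Hopf factorization reads $\psi(\xi)=\phi_+(-\ii\xi)\phi_-(\ii\xi)$, where the non-zero Bernstein functions $\phi_\pm$ are the ladder height exponents. We need the following alternative, see \cite[Chapter VI]{Ber} and \cite[Theorem 1]{BY05}. Almost surely,
\begin{equation}\label{eq:alt}
\begin{cases}
\zeta=\infty\text{ and }\int_0^\infty e^{Z_s}ds=\infty,&\text{if }\phi_+(0)=0,\\
\zeta<\infty\text{ or }\lim_{s\to\infty}Z_s=-\infty,&\text{if }\phi_+(0)>0.
\end{cases}
\end{equation}
The Bernstein-gamma function of a non-zero Bernstein function $\phi$ is
\begin{equation}\label{eq:W}
W_\phi(z)=\frac{e^{-\gamma_\phi z}}{\phi(z)}\prod_{k\ge1}\frac{\phi(k)}{\phi(k+z)}e^{z\phi'(k)/\phi(k)},\qquad \Re z>0,
\end{equation}
with a real constant $\gamma_\phi$. It is holomorphic and zero-free, and $W_\phi(z+1)=\phi(z)W_\phi(z)$, see \cite[Sections 2.1 and 4]{PSav}. We set
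\begin{equation}\label{eq:m}
m_\psi(\xi)=\frac{W_{\phi_+}(\frac12-\ii\xi)}{W_{\phi_-}(\frac12+\ii\xi)},\qquad \xi\in\R.
\end{equation}
The zeros of $\psi$, if any, form a discrete subgroup of $\R$. Off this set, $\arg\psi$ is an odd function with values in $[-\frac\pi2,\frac\pi2]$. Our results are expressed through
\begin{equation}\label{eq:Phi}
\Phi_\psi(\xi)=\int_0^\xi\arg\psi(u)\,du,\qquad
\omega_\psi=\lim_{s\to\infty}\frac1s\sup_{\xi\in\R}|\Phi_\psi(\xi+s)-\Phi_\psi(\xi)|\in\Big[0,\frac\pi2\Big].
\end{equation}
The function $\Phi_\psi$ is even and $\frac\pi2$-Lipschitz, and the limit exists by subadditivity.

\subsubsection{Log-Lamperti semigroups}
Given $x\in\R$, let $I_s=\int_0^se^{x+Z_r}dr$ for $s\le\zeta$. The log-Lamperti process is $x+Z$ time-changed by the inverse of $I$ and killed at time $I_\zeta$. By time reversal of $Z$, it is in duality with the process of $\overline\psi$ with respect to $e^xdx$, as in \cite[Lemma 2]{BY02}. This measure is therefore excessive, and the process defines a $\mathcal C_0$-contraction semigroup $P[\psi]$ on $L^2(\R,e^xdx)$. If $-B[\psi]$ is its generator, then for bounded $v$ in this space
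\begin{equation}\label{eq:res}
(1+B[\psi])^{-1}v(x)=\mathbb E\int_0^\zeta e^{-I_s}v(x+Z_s)\,dI_s .
\end{equation}
For $\bm\psi\in\NN^d$, let $\bm P[\bm\psi]=\bigotimes_kP[\psi_k]$, with generator $-\bm B[\bm\psi]$, and let $\bm A[\bm\psi]$ be the sum of the $A[\psi_k]$, each acting on its own variable. The log-Bessel semigroup $\bm Q$ corresponds to $\bm\psi_0=(\psi_0,\dots,\psi_0)$, where $\psi_0(\xi)=\xi^2$.

The paper \cite{PS} also allows a change of variables $M\in\mathrm{GL}_d(\R)$. This acts as a multiple of a unitary map between the relevant spaces, so our results carry over and we take $M=\mathrm{Id}$.

\subsection{Weak similarity}
Following \cite{PS}, an operator $X$ is \emph{weakly similar} to $Y$ if $X\Lambda=\Lambda Y$ on a dense subspace $\mathcal D$ on which both sides are defined, where $\Lambda$ is closed and injective and $\Lambda(\mathcal D)$ is dense. For bounded $X,Y$ we write
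\[
X\Lambda\subset\Lambda Y
\]
if this holds with $\mathcal D=\D(\Lambda)$. It means that the graph of $\Lambda$ is invariant under $Y\oplus X$, so it can be checked on any core of $\Lambda$.

\subsection{Standing assumptions}\label{ss:standing}
Let $\sS$ be the set of $\mathcal C_0$-contraction semigroups $P_t=e^{-tB}$ on $\cH$ which are \emph{self-similar}, that is
\begin{equation}\label{eq:ss}
U_aP_tU_{-a}=P_{e^{-a}t},\qquad a\in\R,\ t\ge0.
\end{equation}
Let $\sS_0$ consist of those without non-zero invariant vectors, that is with $\ker B=\{0\}$. Clearly $(e_t)\in\sS_0$.

For a Markov process on $\R\times S$, \eqref{eq:ss} is the usual scaling property, with $x$ the logarithm of the radial variable. If the process has an excessive measure $e^{\beta x}dx\otimes\varpi$, we take $K=L^2(S,\varpi)$ and identify its $L^2$-space with $\cH$ through multiplication by $e^{(\beta-1)x/2}$. In particular, the coordinates $\bm x=x(1,\dots,1)+(0,\bm y)$ identify $L^2(\R^d,\mathbf e)$ with $\cH$ for $K=L^2(\R^{d-1},\mathbf e)$, and then $\bm P[\bm\psi]\in\sS$.

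\section{Main results}\label{sec:main}
\subsection{The full weak similarity orbit}

\begin{thm}\label{thm:main}
Let $P\in\sS$ and $Q\in\sS_0$ have generators $-B$ and $-B'$. The following are equivalent.
\begin{enumerate}[(i)]
\item $P\in\sS_0$.
\item There is $\Lambda\in\sM$ such that $P_t\Lambda\subset\Lambda Q_t$ for all $t\ge0$.
\item There is $H\in\sM$ such that $P_t=He_tH^{-1}$ on $\D(H^{-1})$ for all $t\ge0$.
\end{enumerate}
In this case the multiplier $m$ of $H$ is unique up to a constant invertible right factor, and
\begin{equation}\label{eq:bound}
\|m(\xi)m(\eta)^{-1}\|\le e^{\frac\pi2|\xi-\eta|}\quad\text{for a.e. }(\xi,\eta).
\end{equation}
If $Q$ is self-adjoint, the multiplier of $\Lambda$ and its inverse can be taken to be $\mathrm O(e^{\frac\pi2|\xi|})$ in norm. Finally, $\mathcal D=(1+B')^{-1}\cH_c$ is a core for $B'$, $\Lambda(\mathcal D)$ is a core for $B$, and $B\Lambda=\Lambda B'$ on $\mathcal D$.
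\end{thm}

The log-Bessel semigroup is a self-adjoint member of $\sS_0$, being unitarily equivalent to $e_t^{\otimes d}$ by Theorem~\ref{thm:explicit} below. On $L^2(\R^d,\mathbf e)$, its orbit in $\sS$ under $\sM$ is thus exactly $\sS_0$. For a general $K$, one may take $Q=P[\psi_0]\otimes\mathrm{Id}_K$.

\begin{cor}\label{cor:markov}
Let $K=L^2(S,\varpi)$ and let $P\in\sS$ be sub-Markovian. Suppose that $P$ is irreducible, in the sense that $L^2(F)$ is invariant only if $F\subset\R\times S$ is null or conull. Then $P$ is weakly similar to every member of $\sS_0$.
\end{cor}

The proofs of both statements are in Subsection~\ref{ss:pfmain}.

\begin{rem}
The constant $\frac\pi2$ cannot be lowered, since $m(\xi)=\Gamma(\frac12-\ii\xi)$ for $P[\psi]$ with $\psi(\xi)=-\ii\xi$.
\end{rem}

\subsection{Explicit relations for all negative definite functions}
Let $\cG$ be the space of functions $f$ which, for some $\rho>\frac\pi2$ and $b>\frac12$, extend holomorphically to $|\Im x|<\rho$ with $f(x)=\mathrm O(e^{-b|\Re x|})$. By shifting contours, $f\in\cG$ if and only if, for some $\rho>\frac\pi2$ and $b>\frac12$,
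\begin{equation}\label{eq:G}
\widehat f\text{ is holomorphic on }|\Im z|<b\text{ and }\widehat f(z)=\mathrm O(e^{-\rho|\Re z|})\text{ there}.
\end{equation}
Thus $\cG$ contains the test space of \cite[Theorem 2.1]{PS}. We write $\cG^{\otimes d}$ for the algebraic tensor power. Let $\bm H_{\bm\psi}$ and $\bm\Lambda_{\bm\psi}$ be the maximal operators on $L^2(\R^d,\mathbf e)$ that $(\F)^{\otimes d}$ turns into multiplication by
\[
\prod_{k=1}^dm_{\psi_k}(\xi_k)\qquad\text{and}\qquad\prod_{k=1}^dm_{\psi_k}(\xi_k)\frac{\Gamma(\frac12+\ii\xi_k)}{\Gamma(\frac12-\ii\xi_k)}.
\]

\begin{thm}\label{thm:explicit}
Let $\bm\psi\in\NN^d$ be arbitrary.
\begin{enumerate}
\item $\bm\Lambda_{\bm\psi}(\cG^{\otimes d})\subset C_b^\infty(\R^d)$, and $\bm A[\bm\psi]\bm\Lambda_{\bm\psi}=\bm\Lambda_{\bm\psi}\bm A[\bm\psi_0]$ on $\cG^{\otimes d}$.
\item For all $t\ge0$, $\bm P_t[\bm\psi]\bm\Lambda_{\bm\psi}\subset\bm\Lambda_{\bm\psi}\bm Q_t$ and $\bm P_t[\bm\psi]\bm H_{\bm\psi}\subset\bm H_{\bm\psi}e_t^{\otimes d}$.
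\item $\bm H_{\bm\psi}(\cG^{\otimes d})\subset C_b^\infty(\R^d)$ is a core for the generator of $\bm P[\bm\psi]$, and on it the generator is the integro-differential operator $\bm A[\bm\psi]$.
\item For every $\psi\in\NN$ and $\xi\in\R$,
\begin{equation}\label{eq:twosided}
\tfrac12\,e^{\Phi_\psi(\xi)}\le\frac{|m_\psi(\xi)|}{m_\psi(0)}\le2\,e^{\Phi_\psi(\xi)}.
\end{equation}
\end{enumerate}
\end{thm}

Item (4) is obtained in Subsection~\ref{ss:BG}, and the other items in Section~\ref{sec:one} and Subsection~\ref{ss:tensor}.

\begin{rem}
Item (3) also dispenses with the moment and decay conditions of \cite[Theorem 2.9]{PS}. Our proofs do not rely on the theorems of \cite{PS}. In particular we do not use $C_c^\infty(\R)$ as a core for the log-Bessel generator, as is done there, because it is not one. Indeed, with $\mathrm K_0$ the Macdonald function, $f(x)=\mathrm K_0(2e^{x/2})$ lies in $L^2(\R,e^xdx)$ and solves $e^{-x}f''=f$, so it is orthogonal to $(1-A[\psi_0])C_c^\infty(\R)$.
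\end{rem}

\subsection{The whole spectrum}
For $P\in\sS_0$, with $m$ as in Theorem~\ref{thm:main}, define on $L^2(\R;K)$ the weighted translations
\begin{equation}\label{eq:V}
V_sg(\xi)=m(\xi)m(\xi+s)^{-1}g(\xi+s),\qquad s\in\R.
\end{equation}

\begin{thm}\label{thm:spec}
Let $P\in\sS_0$ and $\Theta=\{\theta\in\R;\ e^{-\theta}\in\sigma(V_1)\}$.
\begin{enumerate}
\item $\sigma(B)=\{re^{\ii\theta};\ r\ge0,\ \theta\in\Theta\}$. The set $\Theta\subset[-\frac\pi2,\frac\pi2]$ is compact and non-empty, with
\[
\min\Theta=-\lim_{n\to\infty}\tfrac1n\ln\|V_n\|,\qquad\max\Theta=\lim_{n\to\infty}\tfrac1n\ln\|V_{-n}\|.
\]
If $\dim K<\infty$, then $\Theta$ has at most $\dim K$ connected components.
\item Let $\lambda\ne0$, $\Re\lambda\ge0$ and $f\in\cH$. Then $f\in\ker(B-\lambda)$ if and only if $\F f(\xi)=\lambda^{\ii\xi}m(\xi)v$ for some $v\in K$. Likewise, $f\perp\Ran(B-\lambda)$ if and only if $\F f(\xi)=(\overline\lambda)^{\ii\xi}(m(\xi)^*)^{-1}v$ for some $v\in K$.
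\end{enumerate}
\end{thm}

For log-Lamperti semigroups this becomes explicit. Put $\Sigma_\omega=\{re^{\ii\theta};\ r\ge0,\ |\theta|\le\omega\}$.

\begin{thm}\label{thm:sector}
Let $\bm\psi\in\NN^d$ and $\omega=\max_k\omega_{\psi_k}$.
\begin{enumerate}
\item For all $t>0$,
\[
\sigma(\bm B[\bm\psi])=\Sigma_\omega\qquad\text{and}\qquad\sigma(\bm P_t[\bm\psi])=\{0\}\cup e^{-t\Sigma_\omega}.
\]
In particular, $\sigma(\bm P_t[\bm\psi])=[0,1]$ if and only if $\omega=0$. The semigroup is bounded analytic if and only if $\omega<\frac\pi2$, and its exact angle is then $\frac\pi2-\omega$.
\item Let $d=1$ and $\lambda=re^{\ii\theta}\in\Sigma_\omega\setminus\{0\}$. Then $\lambda$ is in the point spectrum, respectively the residual spectrum, of $B[\psi]$ if and only if
\[
\int_0^\infty e^{2|\theta|\xi+2\Phi_\psi(\xi)}d\xi<\infty,\qquad\text{respectively}\qquad\int_0^\infty e^{2|\theta|\xi-2\Phi_\psi(\xi)}d\xi<\infty.
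\]
The eigenspaces are one-dimensional. All other points of $\Sigma_\omega$, including $0$, are in the continuous spectrum.
\end{enumerate}
\end{thm}

We prove these two theorems in Subsections~\ref{ss:pfspec} and~\ref{ss:pfsector}.

\subsection{Bounded intertwinings}

\begin{thm}\label{thm:bounded}
\begin{enumerate}
\item Let $\psi,\chi\in\NN$. There is a bounded operator $X\ne0$ with $P_t[\psi]X=XP_t[\chi]$ for all $t\ge0$ if and only if $\Phi_\psi-\Phi_\chi$ is bounded above. The two semigroups are similar if and only if $\Phi_\psi-\Phi_\chi$ is bounded.
\item There is $\psi\in\NN$, with $\liminf_{|\xi|\to\infty}|\xi||\phi_\pm(\ii\xi)|>0$, such that
\[
\liminf_{\xi\to\infty}\frac{\ln|m_\psi(\xi)|}{\xi}=-\frac\pi2,\qquad\limsup_{\xi\to\infty}\frac{\ln|m_\psi(\xi)|}{\xi}=\frac\pi2.
\]
No non-zero bounded operator intertwines $P[\psi]$ with the log-Bessel semigroup, in either direction. The spectrum of $B[\psi]$ is the closed right half-plane and is purely continuous.
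\end{enumerate}
\end{thm}

The proof is in Subsection~\ref{ss:pfbounded}.

\section{Preliminaries and auxiliary results}\label{sec:prelim}
\subsection{A functional calculus and imaginary powers}
Let $\cA$ be the algebra of bounded continuous functions on $\{\Re z\ge0\}\setminus\{0\}$ that are holomorphic on $\Re z>0$, and let $R(z)=(1+z)^{-1}$. The next lemma is a version of the Sz.-Nagy--Foias calculus.

\begin{lem}\label{lem:calc}
For $P\in\sS_0$ there is a unital homomorphism $\varphi\mapsto\varphi(B)$ from $\cA$ to the bounded operators on $\cH$ with the following properties.
\begin{enumerate}[(a)]
\item $\|\varphi(B)\|\le\|\varphi\|_\infty$, $R(B)=(1+B)^{-1}$, and $e^{-tz}$ is mapped to $P_t$.
\item Bounded pointwise convergence of a sequence implies strong convergence. The map commutes with integrals $\int\varphi_s\,ds$ if $\varphi_s(z)$ is jointly continuous and $\int\|\varphi_s\|_\infty ds<\infty$.
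\item $U_a\varphi(B)U_{-a}=\varphi(e^{-a}\cdot)(B)$. If $B$ is self-adjoint, $\varphi(B)$ is given by the spectral theorem.
\end{enumerate}
\end{lem}

\begin{proof}
By the unitary dilation theorem \cite[Theorem I.8.1]{NF}, $P_tf=\Pi\int_\R e^{-\ii ty}\mathsf F(dy)f$, where $\mathsf F$ is a spectral measure on a larger Hilbert space and $\Pi$ is the orthogonal projection onto $\cH$. For $f\in\cH$, the vector $\Pi\mathsf F(\{0\})f=\lim_{T\to\infty}\frac1T\int_0^TP_tf\,dt$ is invariant, hence zero. So $\|\mathsf F(\{0\})f\|^2=\langle\Pi\mathsf F(\{0\})f,f\rangle=0$, and we may set
\[
\varphi(B)f=\Pi\int_{\R\setminus\{0\}}\varphi(\ii y)\,\mathsf F(dy)f.
\]
Dominated convergence and Fubini's theorem give (b). Taking Laplace transforms in $t$ shows that $R^n$ is mapped to $(1+B)^{-n}$. This gives (a), as well as multiplicativity and (c) for polynomials in $R$.

These last properties extend to $\cA$ because each $\varphi\in\cA$ is a bounded pointwise limit of such polynomials. Indeed, for $0<\varepsilon<1$ the function $\varphi(\frac{z+\varepsilon}{1+\varepsilon z})$, viewed in the variable $R$, is holomorphic near the closed disc $|R-\frac12|\le\frac12$. It is thus a uniform limit of polynomials in $R$, and it tends to $\varphi$ boundedly and pointwise as $\varepsilon\to0$.
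\end{proof}

Taking $\varphi(z)=z^{\ii s}$, we obtain a $\mathcal C_0$-group with
\begin{equation}\label{eq:weyl}
\|B^{\ii s}\|\le e^{\frac\pi2|s|},\qquad U_aB^{\ii s}U_{-a}=e^{-\ii as}B^{\ii s}.
\end{equation}
We denote its generator by $\ii G$, so that $U_aGU_{-a}=G-a$. The following spectral mapping property of the logarithm is in the spirit of \cite{Haa}.

\begin{lem}\label{lem:log}
If $\lambda=e^\ell$ with $|\Im\ell|\le\frac\pi2$, then $B-\lambda$ and $G-\ell$ have the same kernel and the same range.
\end{lem}

\begin{proof}
Since $(\pi+\ii\log z)^{-1}=\int_0^\infty e^{-\pi s}z^{-\ii s}ds$, the calculus maps $(\log z-\ii\pi)^{-1}$ to $(G-\ii\pi)^{-1}$. It therefore maps
\[
\varphi_1(z)=\frac{z-\lambda}{1+z}\qquad\text{and}\qquad\varphi_2(z)=\frac{\log z-\ell}{\log z-\ii\pi}
\]
to $(B-\lambda)(1+B)^{-1}$ and $(G-\ell)(G-\ii\pi)^{-1}$. These operators have the kernels and ranges of $B-\lambda$ and $G-\ell$ respectively. The quotient $\varphi_1/\varphi_2$ is holomorphic and zero-free on $\mathbb C\setminus(-\infty,0]$, with limits $-\lambda$ at $0$ and $1$ at $\infty$, so it is invertible in $\cA$. Thus $\varphi_1(B)$ and $\varphi_2(B)$ differ by an invertible factor that commutes with both.
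\end{proof}

\subsection{Transfer of weak similarity relations}

\begin{lem}\label{lem:transfer}
Let $P,Q\in\sS_0$ have generators $-B,-B'$ and let $\Lambda$ be a closed operator. Suppose that $\varphi(B)\Lambda\subset\Lambda\varphi(B')$ holds for $\varphi=R$, or for all $\varphi(z)=e^{-tz}$, $t\ge0$, or for all $\varphi(z)=z^{\ii s}$, $s\in\R$. Then it holds for all $\varphi\in\cA$.
\end{lem}

\begin{proof}
The functions for which the relation holds form a unital subalgebra $\mathcal B$ of $\cA$. As the graph of $\Lambda$ is closed, $\mathcal B$ is stable under the limits and integrals of Lemma~\ref{lem:calc}(b). If $R\in\mathcal B$, the polynomial approximation above gives $\mathcal B=\cA$. In the second case, $R=\int_0^\infty e^{-t}e^{-tz}dt\in\mathcal B$. In the third case, for $\lambda>0$,
\[
\frac{\lambda z}{(\lambda+z)^2}=\int_\R\frac{s}{2\sinh\pi s}\,\lambda^{-\ii s}z^{\ii s}\,ds\in\mathcal B.
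\]
Hence $\int_1^n\frac{z\,d\lambda}{(\lambda+z)^2}=\frac z{1+z}-\frac z{n+z}\in\mathcal B$, and letting $n\to\infty$ gives $1-R\in\mathcal B$.
\end{proof}

\begin{lem}\label{lem:inv}
Let $P\in\sS$, $Q\in\sS_0$ and $\Lambda\in\sM$. If $(1+B)^{-1}\Lambda\subset\Lambda(1+B')^{-1}$, then $P\in\sS_0$. The hypothesis holds if $P_t\Lambda\subset\Lambda Q_t$ for all $t\ge0$.
\end{lem}

\begin{proof}
The closed subspace $\ker B$ is invariant under the group $U$, hence under its spectral projections. So $\ker B\cap\cH_c$ is dense in $\ker B$. Let $g\in\ker B\cap\cH_c$, and recall that a contraction and its adjoint have the same fixed vectors. For $f\in\D(\Lambda)$,
\[
\langle(1+B')^{-1}f,\Lambda^*g\rangle=\langle(1+B)^{-1}\Lambda f,g\rangle=\langle\Lambda f,g\rangle=\langle f,\Lambda^*g\rangle.
\]
Thus $\Lambda^*g\in\ker B'=\{0\}$, and $g=0$ because $\Lambda$ has dense range. The last claim follows by integration against $e^{-t}dt$.
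\end{proof}

\subsection{Bernstein-gamma functions and the proof of Theorem~\ref{thm:explicit}(4)}\label{ss:BG}
Let $\phi$ be a non-zero Bernstein function and $a>0$. From \eqref{eq:W},
\begin{equation}\label{eq:prod}
\frac{|W_\phi(a+\ii\xi)|}{W_\phi(a)}=\prod_{k\ge0}\frac{\phi(a+k)}{|\phi(a+k+\ii\xi)|}.
\end{equation}
We have $\Re\phi(a+\ii\xi)\ge\phi(a)$. Also $|\phi(a+\ii\xi)|\le\phi(a)|a+\ii\xi|/a$, since $\phi(z)/z$ is the Laplace transform of a positive measure. This yields the known bounds
\begin{equation}\label{eq:Wbound}
\frac{|\Gamma(a+\ii\xi)|}{\Gamma(a)}\le\frac{|W_\phi(a+\ii\xi)|}{W_\phi(a)}\le1.
\end{equation}
The Stirling formula of \cite{PSav} estimates $|W_\phi|$ through integrals of $\arg\phi$. On the line $\Re z=\frac12$ there is an exact identity.

\begin{lem}\label{lem:phase}
Let $\kappa(u)=\frac{\pi}{2\cosh^2\pi u}$ and $\vartheta(u)=\arg\phi(\ii u)$. Then $\frac{d}{d\xi}\ln|W_\phi(\frac12+\ii\xi)|=-\kappa*\vartheta(\xi)$.
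\end{lem}

\begin{proof}
The function $\arg\phi$ is bounded and harmonic on $\Re z>0$, so it is the Poisson integral of $\vartheta$, which is odd and defined a.e. Put $q_a(u)=\frac1\pi\Re\,(a+\ii u)^{-2}$, an even function of $u$. By the Cauchy--Riemann equations,
\[
\partial_\xi\ln|\phi(a+\ii\xi)|=-\partial_a\arg\phi(a+\ii\xi)=q_a*\vartheta(\xi)=\int_\R\big(q_a(\xi-u)-q_a(u)\big)\vartheta(u)\,du.
\]
The $L^1$-norm of the bracket is at most $|\xi|\,\|q_a'\|_{1}\le4|\xi|/(\pi a^2)$. We may therefore sum over $a=k+\frac12$, $k\ge0$, under the integral and locally uniformly in $\xi$. Since
\[
\sum_{k\ge0}q_{k+\frac12}(u)=\frac1{2\pi}\sum_{k\in\mathbb Z}\frac{1}{(k+\frac12+\ii u)^{2}}=\kappa(u)
\]
and $\int\kappa\vartheta=0$, the claim follows from \eqref{eq:prod}.
\end{proof}

Now let $\vartheta_\pm(u)=\arg\phi_\pm(\ii u)$. The factorization gives $\arg\psi=\vartheta_--\vartheta_+$ a.e.\ modulo $2\pi$. The two sides lie in $[-\frac\pi2,\frac\pi2]$ and $[-\pi,\pi]$ respectively, so they are equal. Since $|W_\phi(\overline z)|=|W_\phi(z)|$, the lemma gives $(\ln|m_\psi|)'=\kappa*\arg\psi$, that is
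\[
\ln\frac{|m_\psi(\xi)|}{m_\psi(0)}=\kappa*\Phi_\psi(\xi)-\kappa*\Phi_\psi(0).
\]
As $\kappa$ is a probability density, $|\kappa*\Phi_\psi-\Phi_\psi|\le\frac\pi2\int|u|\kappa(u)\,du=\frac{\ln2}2$. This proves \eqref{eq:twosided}. \qed

\section{Proof of Theorem~\ref{thm:explicit}: the one-dimensional case}\label{sec:one}

In this section $K=\mathbb C$, $\psi\in\NN$, and $H_\psi\in\sM$ has multiplier $m_\psi$. The analytic continuation of $m_\psi$ involves $1/\phi_+$, which may be very large or infinite on the imaginary axis. We avoid estimating it by realizing this factor as a convolution with a renewal measure.

\subsection{The relation between the pseudo-differential operators}

\begin{prop}\label{prop:pdo}
Let $f\in\cG$. Then $f$ and $Ef$ belong to $\D(H_\psi)$, the function $u=H_\psi f$ is in $C_b^\infty(\R)$, and
\begin{equation}\label{eq:AH}
A[\psi]H_\psi f=-H_\psi Ef.
\end{equation}
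If $\phi_+(0)>0$, then $u(x)\to0$ as $x\to-\infty$.
\end{prop}

\begin{proof}
We have $\F f=\widehat f(\cdot+\frac\ii2)$ and $\F Ef=\widehat f(\cdot-\frac\ii2)$, so the first claim follows from \eqref{eq:G} and \eqref{eq:twosided}. The function
\[
w(z)=\frac{W_{\phi_+}(1-\ii z)}{W_{\phi_-}(1+\ii z)}
\]
is holomorphic on $|\Im z|<1$. By \eqref{eq:Wbound} and Stirling's formula, it is $\mathrm O(e^{\frac\pi2|\Re z|})$ on $|\Im z|\le\frac12$. The functional equation of $W_{\phi_\pm}$ gives
\begin{equation}\label{eq:w}
\frac{w(\xi+\frac\ii2)}{\phi_+(\frac12-\ii\xi)}=m_\psi(\xi)=\phi_-(\tfrac12+\ii\xi)\,w(\xi-\tfrac\ii2).
\end{equation}
Define $g(x)=\frac1{\sqrt{2\pi}}\int_\R e^{\ii xz}w(z)\widehat f(z)\,dz$. Since $w\widehat f$ decays exponentially on $|\Im z|\le\frac12$, the contour can be moved to $\R\pm\frac\ii2$. Hence $g$ and all its derivatives are $\mathrm O(e^{-|x|/2})$.

Let $Y$ be the possibly killed subordinator with exponent $\phi_+$. For $\varepsilon\ge0$, put
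\[
\nu_\varepsilon(dy)=\int_0^\infty e^{-\varepsilon t}\,\mathbb P(Y_t\in dy)\,dt,\qquad u_\varepsilon(x)=\int_{[0,\infty)}g(x+y)\,\nu_\varepsilon(dy).
\]
The Laplace transform of $\nu_\varepsilon$ is $1/(\varepsilon+\phi_+)$. By the strong Markov property, $\nu_0([y,y+1])\le\nu_0([0,1])<\infty$ for all $y$. So each derivative of $u_\varepsilon$, including the one of order zero, is bounded uniformly in $\varepsilon\ge0$ and converges pointwise to that of $u_0$ as $\varepsilon\downarrow0$.

Writing $g$ as an integral over $\R+\frac\ii2$, Fubini's theorem and \eqref{eq:w} give
\[
u_0(x)=\frac{e^{-x/2}}{\sqrt{2\pi}}\int_\R e^{\ii x\xi}m_\psi(\xi)\widehat f(\xi+\tfrac\ii2)\,d\xi=H_\psi f(x).
\]
Thus $u=u_0\in C_b^\infty(\R)$. If $\phi_+(0)>0$, then $\nu_0$ is finite, and $u(x)\to0$ as $x\to-\infty$ by dominated convergence.

For $\varepsilon>0$ the measure $\nu_\varepsilon$ is finite, so we may use the real contour for $g$. As $L[\psi]e^{\ii\xi\cdot}=-\psi(\xi)e^{\ii\xi\cdot}$,
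\[
L[\psi]u_\varepsilon(x)=-\frac1{\sqrt{2\pi}}\int_\R e^{\ii x\xi}\,\frac{\phi_+(-\ii\xi)}{\varepsilon+\phi_+(-\ii\xi)}\,\phi_-(\ii\xi)w(\xi)\widehat f(\xi)\,d\xi.
\]
The fraction has modulus at most $1$, because $\Re\phi_+\ge0$, and it tends to $1$ a.e.\ as $\varepsilon\downarrow0$. Dominated convergence on both sides gives
\[
L[\psi]u(x)=-\frac1{\sqrt{2\pi}}\int_\R e^{\ii xz}\phi_-(\ii z)w(z)\widehat f(z)\,dz.
\]
The function $\phi_-(\ii z)$ is holomorphic on $\Im z<0$, continuous up to the boundary, and $\mathrm O(1+|z|)$. Moving the contour to $\R-\frac\ii2$ and using \eqref{eq:w}, we obtain $L[\psi]u=-e^xH_\psi Ef$.
\end{proof}

For $\psi_0$ we have $\phi_\pm(z)=z$ and $W_{\phi_\pm}=\Gamma$. Hence $H_0:=H_{\psi_0}$ is unitary and $\Lambda_\psi=H_\psi H_0^{-1}$. Let $f\in\cG$. The function $\frac{\Gamma(1+\ii z)}{\Gamma(-\ii z)}\widehat f(z)$ again satisfies \eqref{eq:G}, so $h=H_0^{-1}f\in\cG$. Thus $\Lambda_\psi f=H_\psi h\in C_b^\infty(\R)$. Applying \eqref{eq:AH} to $\psi$ and then to $\psi_0$,
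\[
A[\psi]\Lambda_\psi f=-H_\psi Eh=-\Lambda_\psi H_0Eh=\Lambda_\psi A[\psi_0]f.
\]
This is item (1) for $d=1$.

\subsection{The relation between the semigroups}
Let $h\in\cG$ and $f=(1+E)^{-1}h$. Since $|1+e^{-x}|$ is bounded below on each strip $|\Im x|\le\rho<\pi$, we have $f\in\cG$. By Proposition~\ref{prop:pdo}, $u=H_\psi f$ and $v=H_\psi h$ lie in $C_b^\infty(\R)$, and $u-A[\psi]u=v$.

The process $u(x+Z_s)\mathbf 1_{\{s<\zeta\}}-\int_0^{s\wedge\zeta}L[\psi]u(x+Z_r)\,dr$ is a martingale, bounded on bounded time intervals. Integrating by parts against the continuous decreasing process $e^{-I_{s\wedge\zeta}}$ gives
\[
u(x)=\mathbb E\big[e^{-I_s}u(x+Z_s);\,s<\zeta\big]+\mathbb E\int_0^{s\wedge\zeta}e^{-I_r}v(x+Z_r)\,dI_r.
\]
Let $s\to\infty$. The first term tends to $0$ in both cases of \eqref{eq:alt}, where in the second case we use that $u$ vanishes at $-\infty$. The second term converges to \eqref{eq:res}, since $v$ is bounded and $\int e^{-I}dI\le1$. Therefore
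\begin{equation}\label{eq:resint}
(1+B[\psi])^{-1}H_\psi h=H_\psi(1+E)^{-1}h
\end{equation}
for all $h\in\cG$.

Next, $\cG$ is a core for $H_\psi$. Indeed, it contains the functions $U_a\gamma$, where $\gamma(x)=e^{-x^2}$. Since $\F\gamma$ has no zeros, their transforms $e^{\ii a\xi}\F\gamma$ are total in $L^2((1+|m_\psi|^2)d\xi)$, by uniqueness of Fourier transforms. So \eqref{eq:resint} holds on $\D(H_\psi)$. Lemma~\ref{lem:inv} gives $P[\psi]\in\sS_0$, and then Lemma~\ref{lem:transfer} gives $P_t[\psi]H_\psi\subset H_\psi e_t$. In particular $P_t[\psi_0]=H_0e_tH_0^{-1}$, and item (2) follows.

Finally, for $f\in\cG$, apply \eqref{eq:resint} to $(1+E)f\in\D(H_\psi)$. We get $H_\psi f\in\D(B[\psi])$ and $-B[\psi]H_\psi f=-H_\psi Ef=A[\psi]H_\psi f$. Moreover, $(1+B[\psi])H_\psi(\cG)$ contains $H_\psi(\cG)$, which is dense because $\cG$ is a core for $H_\psi$. So $H_\psi(\cG)$ is a core for $B[\psi]$, which is item (3). \qed

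\section{Proofs in the multidimensional case and of the spectral results}\label{sec:multi}

\subsection{Tensorization: end of the proof of Theorem~\ref{thm:explicit}}\label{ss:tensor}
By Section~\ref{sec:one}, all the identities in items (1)--(3) hold on elementary tensors. The algebraic tensor product of the domains $\D(H_{\psi_k})=\D(\Lambda_{\psi_k})$ contains every function whose transform is the indicator of a bounded box. It is thus a core for $\bm H_{\bm\psi}$ and $\bm\Lambda_{\bm\psi}$, which gives (2).

The algebraic tensor product of the $\D(B[\psi_k])$ is dense and invariant under $\bm P[\bm\psi]$, hence a core for its generator \cite[Proposition II.1.7]{EN}. Approximating each factor in graph norm shows that $\bm H_{\bm\psi}(\cG^{\otimes d})$ is a core too. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:markov}}\label{ss:pfmain}
We use the following fact. A bounded operator on $L^2(\R^n;K)$ that commutes with multiplication by all characters is the multiplication by a strongly measurable operator-valued function, and its norm is the essential supremum of the norm of that function. This follows from \cite[Theorem XIII.84]{RS}, since the characters span a weak-$*$ dense subspace of $L^\infty$.

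\subsubsection{Construction of the multiplier}
Assume (i). Let $\widetilde V_s=\F B^{\ii s}(\F)^{-1}$ and $T_sg=g(\cdot+s)$. Note that $T_s=\F E^{\ii s}(\F)^{-1}$. By \eqref{eq:weyl}, applied to $B$ and to $E$, the operator $C_s=\widetilde V_sT_{-s}$ commutes with all characters.

To get a jointly measurable representation of $C_s$, consider on $L^2(\R^2;K)$ the contraction
\[
g(s,\cdot)\longmapsto e^{-\frac\pi2|s|}C_s\,g(s,\cdot).
\]
It commutes with the characters of $\R^2$, so it is the multiplication by $e^{-\frac\pi2|s|}c(s,\xi)$, where $c$ is strongly measurable and $\|c(s,\xi)\|\le e^{\frac\pi2|s|}$ a.e. Testing on $e^{-s^2}g_j(\xi)$, with $(g_j)$ dense in $L^2(\R;K)$, shows that $C_s$ is the multiplication by $c(s,\cdot)$ for a.e.\ $s$. With $k(\xi,\eta)=c(\eta-\xi,\xi)$, we thus have, for a.e.\ $s$,
\[
\widetilde V_sg(\xi)=k(\xi,\xi+s)g(\xi+s).
\]
Since $K$ is separable, the identities $\widetilde V_s\widetilde V_t=\widetilde V_{s+t}$ and $\widetilde V_s\widetilde V_{-s}=1$ give, by Fubini's theorem,
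\[
k(\xi,\eta)k(\eta,\tau)=k(\xi,\tau)\ \text{ a.e.\ on }\R^3,\qquad k(\xi,\tau)k(\tau,\xi)=1\ \text{ a.e.\ on }\R^2.
\]
Fix $\tau$ such that the first identity holds for a.e.\ $(\xi,\eta)$ and such that, for a.e.\ $\xi$, the operators $k(\xi,\tau)$ and $k(\tau,\xi)$ are inverse to each other and have norm at most $e^{\frac\pi2|\xi-\tau|}$. Then $m(\xi)=k(\xi,\tau)$ is the multiplier of some $H\in\sM$.

For compactly supported $g$, we get $\widetilde V_s(mg)=mT_sg$ for a.e.\ $s$. Both sides are continuous in $s$, so this holds for all $s$. As $\cH_c$ is a core, $B^{\ii s}H\subset HE^{\ii s}$. Lemma~\ref{lem:transfer} yields $P_tH\subset He_t$, which is (iii).

\subsubsection{The remaining assertions}
By Lemma~\ref{lem:inv}, each of (ii) and (iii) implies (i). Let $H\in\sM$ be any operator as in (iii), with multiplier $m$. By Lemma~\ref{lem:transfer}, $\widetilde V_s$ is given by \eqref{eq:V} on compactly supported functions. Hence, for every $s$,
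\begin{equation}\label{eq:model}
\F B^{\ii s}(\F)^{-1}=V_s,\qquad\operatorname*{ess\,sup}_{\xi}\|m(\xi)m(\xi+s)^{-1}\|=\|B^{\ii s}\|.
\end{equation}
Together with \eqref{eq:weyl}, this gives \eqref{eq:bound}. Fixing a suitable $\eta$, we get $\|m(\xi)^{\pm1}\|\le Ce^{\frac\pi2|\xi|}$ a.e. If $m_1$ is another such multiplier, then \eqref{eq:model} shows that $m_1^{-1}m$ agrees a.e.\ with each of its translates, so it is a.e.\ constant.

Let $m_Q$ be the multiplier attached to $Q$, and let $\Lambda\in\sM$ have multiplier $m\,m_Q^{-1}$. By \eqref{eq:model}, $B^{\ii s}\Lambda=\Lambda(B')^{\ii s}$ on the core $\cH_c$, and Lemma~\ref{lem:transfer} gives (ii). If $Q$ is self-adjoint, then $\|(B')^{\ii s}\|=1$, so $m_Q^{\pm1}$ is essentially bounded. The stated bounds for $\Lambda$ follow.

The space $\mathcal D$ is a core for $B'$ because $\cH_c$ is dense. For the same reason, $\Lambda(\mathcal D)=(1+B)^{-1}\Lambda\cH_c=(1+B)^{-1}\cH_c$ is a core for $B$. If $f=(1+B')^{-1}g$ with $g\in\cH_c$, then $\Lambda B'f=\Lambda g-\Lambda f=B\Lambda f$. This completes the proof of Theorem~\ref{thm:main}. \qed

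\subsubsection{Proof of Corollary~\ref{cor:markov}}
By contractivity, $0\le g\le P_tg$ forces $g=P_tg$. Suppose that $f\ne0$ is invariant. Then $|f|$ is invariant. By the sub-Markov property, so is $g=(|f|-c)^+$ for every $c>0$. For small $c$, the set $F=\{g>0\}$ has positive and finite measure. The functions dominated by a multiple of $g$ are preserved by $P$ and are dense in $L^2(F)$, so $L^2(F)$ is invariant. The total measure is infinite, so this contradicts irreducibility. Hence $P\in\sS_0$. \qed

\subsection{Proof of Theorem~\ref{thm:spec}}\label{ss:pfspec}
By \eqref{eq:weyl} and \eqref{eq:model}, $\sigma(V_1)$ is invariant under rotations and lies in the annulus $e^{-\pi/2}\le|z|\le e^{\pi/2}$. So $\Theta$ is a non-empty compact subset of $[-\frac\pi2,\frac\pi2]$, and the spectral radius formula for $V_{\pm1}$ gives its extreme points.

The Gearhart--Pr\"uss theorem \cite{Pru} states that, for a $\mathcal C_0$-semigroup $e^{sX}$ on a Hilbert space, $1\notin\sigma(e^X)$ if and only if the resolvent of $X$ exists and is uniformly bounded on $2\pi\ii\mathbb Z$. We apply it to $X=\ii(G-\ell)$. Since $G$ is unitarily equivalent to all its real translates, we get
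\[
\ell\in\sigma(G)\iff e^{\ii\ell}\in\sigma(V_1)\iff\Im\ell\in\Theta.
\]
The spectrum of $B$ is a closed subset of $\{\Re z\ge0\}$, so Lemma~\ref{lem:log} gives the formula for $\sigma(B)$.

Suppose that $\Theta$ has at least $N$ components, where $N$ is finite. Then $\sigma(V_1)$ is a disjoint union of $N$ non-empty compact sets, each invariant under rotations. The corresponding Riesz projections commute with every $V_s$ and, by \eqref{eq:weyl}, with the characters. So they are multiplications by functions $p_1,\dots,p_N$. Commutation with \eqref{eq:V} shows that $m^{-1}p_jm$ is translation invariant, hence a.e.\ constant. These $N$ constants are non-zero idempotents on $K$ whose pairwise products vanish. Thus $N\le\dim K$, and (1) is proved.

For (2), let $\lambda=e^\ell$ with $|\Im\ell|\le\frac\pi2$, and $g=\F f$. By Lemma~\ref{lem:log}, $f\in\ker(B-\lambda)$ if and only if $V_sg=e^{\ii s\ell}g$ for all $s$. This says that $e^{-\ii\ell\xi}m(\xi)^{-1}g(\xi)$ is translation invariant, that is, constant. Similarly, $f\perp\Ran(B-\lambda)$ if and only if $V_s^*g=e^{-\ii s\overline\ell}g$ for all $s$. Since
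\[
V_s^*g(\xi)=(m(\xi)^*)^{-1}m(\xi-s)^*g(\xi-s),
\]
this says that $e^{-\ii\overline\ell\xi}m(\xi)^*g(\xi)$ is constant. \qed

\subsection{Proof of Theorem~\ref{thm:sector}}\label{ss:pfsector}
Let first $d=1$, so that $K=\mathbb C$ and $m=m_\psi$. By \eqref{eq:twosided} and the evenness of $\Phi_\psi$,
\[
\Big|\ln\|V_{\pm n}\|-\sup_\xi|\Phi_\psi(\xi+n)-\Phi_\psi(\xi)|\Big|\le\ln4.
\]
By Theorem~\ref{thm:spec}(1), $\Theta$ is connected with extreme points $\pm\omega_\psi$. Hence $\sigma(B[\psi])=\Sigma_{\omega_\psi}$.

By Theorem~\ref{thm:spec}(2), \eqref{eq:twosided} and evenness, the first integral in item (2) is finite exactly when $B[\psi]-\lambda$ has a non-zero kernel, which is then one-dimensional. The second is finite exactly when its range is not dense. The two integrals cannot both be finite, by the Cauchy--Schwarz inequality. Since also $\ker B[\psi]^*=\ker B[\psi]=\{0\}$, item (2) follows.

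Now let $d$ be arbitrary and $B_k=B[\psi_k]$. By \eqref{eq:ss}, the continuous function $|\lambda|\,\|(B_k-\lambda)^{-1}\|$ is constant along the rays of the resolvent set. It is therefore bounded outside $\Sigma_{\omega'}$ for each $\omega'>\omega$. If $\omega<\frac\pi2$, each $P[\psi_k]$ is thus bounded analytic of angle $\frac\pi2-\omega$, see \cite[Theorem II.4.6]{EN}. So is their tensor product, whence $\sigma(\bm B[\bm\psi])\subset\Sigma_\omega$. For $\omega=\frac\pi2$ this inclusion holds by contractivity.

Conversely, say that $\omega=\omega_{\psi_1}$, and let $\lambda\in\Sigma_\omega=\sigma(B_1)$. Either $\lambda$ is an approximate eigenvalue of $B_1$, or $\overline\lambda$ is an eigenvalue of $B_1^*$. Moreover, $0$ is an approximate eigenvalue of each $B_k$, since $\|B_kU_{-a}f\|=e^{-a}\|B_kf\|$, and likewise of each $B_k^*$. Tensor products of approximate eigenvectors show that $\lambda\in\sigma(\bm B[\bm\psi])$. Thus $\sigma(\bm B[\bm\psi])=\Sigma_\omega$, which also rules out any larger angle of analyticity.

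Finally, the spectral inclusion theorem \cite[Theorem IV.3.6]{EN} and closedness give $\{0\}\cup e^{-t\Sigma_\omega}\subset\sigma(\bm P_t[\bm\psi])$. If $\omega=\frac\pi2$, the left side is the closed unit disc and equality holds. Otherwise, equality follows from the spectral mapping theorem for analytic semigroups \cite[Corollary IV.3.12]{EN}. \qed

\subsection{Proof of Theorem~\ref{thm:bounded}}\label{ss:pfbounded}
\subsubsection{Proof of item (1)}
By Subsection~\ref{ss:pfmain}, the operator with multiplier $m_\psi/m_\chi$ intertwines the two semigroups. By \eqref{eq:twosided}, it is bounded if $\Phi_\psi-\Phi_\chi$ is bounded above, and it is also boundedly invertible if $\Phi_\psi-\Phi_\chi$ is bounded.

Conversely, let $X\ne0$ be a bounded intertwining operator, and choose $f\in\cH_c$ with $Xf\ne0$. By \eqref{eq:model}, for every $h\in\cH$,
\[
\|B[\psi]^{-\ii s}h\|^2=\int_\R\Big|\frac{m_\psi(\xi+s)}{m_\psi(\xi)}\Big|^2|\F h(\xi)|^2d\xi.
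\]
By \eqref{eq:twosided}, the modulus of the ratio lies between $\frac14e^{\Phi_\psi(s)-\pi|\xi|}$ and $4e^{\Phi_\psi(s)+\pi|\xi|}$. The same holds for $\chi$. Using Lemma~\ref{lem:transfer}, we find $c,C>0$ such that, for all $s\in\R$,
\[
c\,e^{\Phi_\psi(s)}\le\|B[\psi]^{-\ii s}Xf\|=\|XB[\chi]^{-\ii s}f\|\le C\,e^{\Phi_\chi(s)}.
\]
So $\Phi_\psi-\Phi_\chi$ is bounded above. For similarity, apply this to $X$ and to $X^{-1}$.

\subsubsection{Proof of item (2)}
Let
\[
\psi=\sum_{n\ge1}\chi_n,\qquad\chi_n(\xi)=2^{n^2}\,\frac{(-1)^n\ii\xi}{4^{n^2}+(-1)^n\ii\xi}.
\]
Each $\chi_n$ is the exponent of a compound Poisson process with one-sided exponential jumps, and $|\chi_n(\xi)|\le\min(2^{n^2},2^{-n^2}|\xi|)$. The series converges locally uniformly, so $\psi$ is continuous and negative definite. Also $|\psi(\xi)|\ge\Re\chi_1(\xi)=2\xi^2/(16+\xi^2)$, so $\psi\in\NN$. As $\phi_\pm(\ii\xi)=\mathrm O(|\xi|)$ at infinity, the factorization gives $\liminf_{|\xi|\to\infty}|\xi||\phi_\pm(\ii\xi)|>0$.

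Put $\xi_n=4^{n^2}/n$. On the interval $[\xi_n/n,\xi_n]$,
\[
|\chi_n|\ge\frac{2^{n^2}}{2n^2},\qquad\sum_{k\ne n}|\chi_k|\le2\cdot2^{(n-1)^2}+2\cdot4^{n^2}2^{-(n+1)^2}=5\cdot4^{-n}\,2^{n^2}.
\]
Hence, uniformly on this interval,
\[
\arg\psi=\arg\chi_n+\mathrm O(n^24^{-n})=(-1)^n\tfrac\pi2+\mathrm O(1/n).
\]
The interval fills a proportion $1-\frac1n$ of $[0,\xi_n]$, so $\Phi_\psi(\xi_n)/\xi_n=(-1)^n\frac\pi2+\mathrm O(1/n)$. With \eqref{eq:twosided} and $|\Phi_\psi(\xi)|\le\frac\pi2|\xi|$, this gives the two limits. It also shows that $\omega_\psi=\frac\pi2$ and that $\Phi_\psi$ is unbounded above and below.

Since $\Phi_{\psi_0}=0$, item (1) excludes bounded intertwinings in both directions. Since $\Phi_\psi$ is Lipschitz, both integrals in Theorem~\ref{thm:sector}(2) diverge for every $\theta$, and the spectrum is purely continuous. \qed

\section{Examples}\label{sec:ex}

\subsection{Lattice processes}
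Let $Z$ be a possibly killed compound Poisson process on a lattice, with $\psi\not\equiv0$. Then $\arg\psi$ is odd and periodic, so $\Phi_\psi$ is periodic. By Theorem~\ref{thm:bounded}, $P[\psi]$ is \emph{similar} to the log-Bessel semigroup. An instance is
\[
\psi(\xi)=3-2e^{\ii\xi}-e^{-2\ii\xi},\qquad\phi_+(z)=1-e^{-z},\qquad\phi_-(z)=2-e^{-z}-e^{-2z}.
\]
Both factors vanish on $2\pi\ii\mathbb Z$, so neither $\psi$ nor $\overline\psi$ satisfies \eqref{eq:old}.

\subsection{Exponents with a limiting argument}
Suppose that $\arg\psi(\xi)\to\theta_\infty$ as $\xi\to+\infty$. Then $\omega_\psi=|\theta_\infty|$. By Theorem~\ref{thm:sector}, the interior of $\Sigma_{|\theta_\infty|}$ consists of eigenvalues if $\theta_\infty<0$, and of residual spectrum if $\theta_\infty>0$.

If $Z$ has a Gaussian component, then $\theta_\infty=0$ and $\sigma(P_t[\psi])=[0,1]$ for $t>0$. If $Z$ has bounded variation and non-zero drift, then $|\theta_\infty|=\frac\pi2$ and $\sigma(P_t[\psi])$ is the closed unit disc. For the example of \cite[Section 6.2.2]{PS}, namely
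\[
\phi_+(z)=\frac{\Gamma(\tilde\alpha(1+z))}{\Gamma(\tilde\alpha z)},\qquad\phi_-(z)=\frac{\Gamma(\rho+\alpha+\alpha z)}{\Gamma(\rho+\alpha z)},\qquad\alpha,\tilde\alpha\in(0,1),\ \rho>0,
\]
Stirling's formula gives $\theta_\infty=\frac\pi2(\alpha-\tilde\alpha)$. Its spectrum is therefore real only when $\alpha=\tilde\alpha$.

\subsection{Stable processes in cones}
Consider a non-deterministic strictly $\alpha$-stable process on $\R^d$, with exponent $\Psi$, killed on leaving a non-empty open cone $C$. No symmetry of the process or regularity of the cone is needed. In the coordinates $\bm y=e^{x/\alpha}\bm\sigma$, $|\bm\sigma|=1$, its semigroup $P$ on $L^2(C)$ belongs to $\sS$, with $K=L^2(C\cap\mathbb S^{d-1})$. It is dominated by the free semigroup, which tends strongly to $0$ because $\Re\Psi>0$ a.e. Hence $P\in\sS_0$, and Theorems~\ref{thm:main} and~\ref{thm:spec} apply.

For $C=\R$ we have $\dim K=2$ and $\sigma(B)=\Psi(\R)$, which is a union of two distinct rays when the process is not symmetric. So the bound on the number of components in Theorem~\ref{thm:spec} is attained. This also shows that, outside the log-Lamperti class, the spectrum of $B$ need not meet $(0,\infty)$.

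\end{document}
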